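\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{The threshold for random 3-Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge3$, let $n=km$, and choose $n$ random integers from $\{0,\dots,M\}$, $M\ge n$, with total divisible by $m$. The random $k$-Partition problem asks
\begin{center}
\emph{for which $M$ can the numbers be split into $m$ groups of $k$ with equal sums?}
\end{center}
We show that the only likely obstacle is a local one.

\medskip\noindent
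\textbf{Theorem.} \emph{With high probability, such a splitting exists if and only if each of the numbers lies in some group of $k$ with the required sum.}

\medskip\noindent
It follows that there is a sharp threshold at $M=c_kn^{k-1}/\log n$, with $c_k$ explicit. For 3-Partition the threshold is $n^2/(4\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

An instance of \emph{$k$-Partition} consists of $n=km$ nonnegative integers $a_1,\dots,a_n$ with sum $mB$. It is \emph{solvable} if $[n]$ can be divided into $m$ parts, each of size $k$ and sum $B$. Equivalently, $n$ jobs can be balanced perfectly on $m$ machines, $k$ to a machine. The case $k=3$ is the basic strongly NP-complete problem of Garey and Johnson \cite{GJ}.

Throughout, $k\ge3$ is fixed,
\begin{equation}\label{MB}
M\ge n,\qquad B=kM/2+O(M/\sqrt n),
\end{equation}
and $(a_1,\dots,a_n)$ is uniform among the sequences in $\{0,\dots,M\}^n$ with sum $mB$. (One may equally take independent uniform $a_i$ and condition on $m$ dividing their sum. By the local limit theorem, the resulting $B$ satisfies \eqref{MB} with probability as near 1 as desired.) Our question is:
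\begin{center}
\emph{for which $M$ is the instance likely to be solvable?}
\end{center}

Random partitioning has mostly been studied for a fixed number of parts; see \cite{CL} for the early history. For two parts, Karmarkar, Karp, Lueker and Odlyzko \cite{KKLO} estimated the optimal difference, and Borgs, Chayes and Pittel \cite{BCP} established the phase transition predicted by Mertens \cite{Mertens}. For more parts the transition was calculated nonrigorously by Bauke, Mertens and Engel \cite{BME}, and rigorous results are due to Bovier and Kurkova \cite{BK} and Pittel \cite{Pittel}. These results rest on moment calculations.

For linearly many parts, the closest results I know concern finite groups. The random Hall--Paige theorem of M\"uyesser and Pokrovskiy \cite{MP} matches up three random subsets of a group $G$ when their density is at least $|G|^{-c}$, for a very small $c$. The second moment analyses of ``split and mix'' summation in \cite{BBGN,GMPV} imply a modular, $k$-partite version of solvability, for moduli up to roughly $n^{k-2}$. I know of no published determination of even the order of magnitude of the threshold for $k$-Partition.

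Let $H$ be the hypergraph on $[n]$ whose edges are the $k$-sets with sum $B$. Solvability means that $H$ has a perfect matching, and so is impossible if some index is \emph{isolated} (in no edge). An index with $a_i=yM$ has expected degree about
\[
f(k/2-y)\,\frac{n^{k-1}}{(k-1)!\,M},
\]
where $f$ is the density of a sum of $k-1$ independent uniform $[0,1]$ variables. This is least at $y=0$ and $y=1$. We therefore set
\[
c_k=\frac{f(k/2)}{(k-1)!},\qquad M_c=\frac{c_kn^{k-1}}{\log n};
\]
thus $c_3=1/4$ and $c_4=1/12$. Our first result locates the threshold.

\begin{thm}\label{sharp}
Fix $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $M\le(1-\varepsilon)M_c$, then w.h.p.\footnote{With probability tending to 1 as $n\to\infty$.} the instance is solvable.
\item[(b)] If $M\ge(1+\varepsilon)M_c$, then w.h.p.\ there is no partition into $m$ parts of sum $B$, even if the parts may have arbitrary sizes.
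\end{itemize}
\end{thm}

The second is more precise, since it also covers the critical window.

\begin{thm}\label{local}
For any $M$ and $B$ as in \eqref{MB}, w.h.p.\ the instance is solvable if and only if no index is isolated.
\end{thm}

For hypergraphs with independent edges, statements of this kind make up the solution of Shamir's problem by Johansson, Kahn and Vu \cite{JKV} and Kahn \cite{K1,K2}. Their proofs delete or resample edges one at a time. That is not possible here, since the $n$ numbers determine all the edges.

We do use two ideas from those papers. The first is that, when a hypergraph has nearly as many perfect matchings as its size allows, almost every edge lies in about its fair share of them. Our Lemma~\ref{entropy} is a weighted form of Kahn's lemma to this effect \cite{K1}, proved by the random ordering method of Linial and Luria \cite{LL}. The second is to generate one configuration in two orders and compare the resulting probabilities. In addition, Section~\ref{Start} combines a moment bound with concentration as in Frieze \cite{Frieze}, Section~\ref{Clean} is in the spirit of Friedman and Pippenger \cite{FP}, and the use of two ``cores'' is a form of the self-correction of Blum, Luby and Rubinfeld \cite{BLR}. The proof is by contradiction and gives no efficient algorithm.

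\medskip\noindent\textbf{Usage.}
We call indices \emph{items}. For a matching $R$, $V(R)$ is the set of items it covers. Logarithms are natural, $n$ is large, and we ignore rounding where it is harmless. Unless otherwise stated, implied constants depend only on $k$ and the constant in \eqref{MB}.

\section{Skeleton}\label{Skeleton}

In this section we reduce the theorems to a few lemmas.

It is convenient to have degrees of order $\log n$, so we first thin $H$ if necessary. Let $\lambda_1=c_kn^{k-1}/(M+1)$. Take $Q=1$ if $\lambda_1\le4\log n$, and $Q=\lfloor\lambda_1/(2\log n)\rfloor$ otherwise. Give the items labels $b_i\in\mathbb Z_Q$, independent of the $a_i$ and uniform subject to having sum zero. The \emph{value} of item $i$ is
\[
x_i=(a_i-B/k,\ b_i)\in\mathbb R\times\mathbb Z_Q .
\]
Let $\Gamma$ be the set of possible values, and put
\[
N=|\Gamma|=(M+1)Q,\qquad d=n^{k-1}/N,\qquad\lambda=c_kd.
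\]
A \emph{block} is an ordered $k$-tuple of values with sum zero, and $\cB$ is the set of blocks. From now on an \emph{edge} is a $k$-set of items whose values form a block. If $Q=1$ nothing has changed. If $Q>1$ we have only deleted edges, and $2\log n\le\lambda\le3\log n$.

\begin{lemma}\label{isolated}
Fix $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $\lambda\ge(1+\varepsilon)\log n$, then w.h.p.\ no item is isolated.
\item[(b)] If $\lambda\le(1-\varepsilon)\log n$, then w.h.p.\ some item is isolated and there is no partition into $m$ parts of sum $B$, of any sizes.
\end{itemize}
\end{lemma}

\begin{prop}\label{main}
If $\lambda\ge0.99\log n$, then w.h.p.\ the instance has an isolated item or is solvable.
\end{prop}

These give Theorem~\ref{sharp} at once. For Theorem~\ref{local}, use Lemma~\ref{isolated}(b) if $\lambda<0.99\log n$. Otherwise use Proposition~\ref{main}, together with Lemma~\ref{isolated}(a) when $Q>1$. Except in the proof of Lemma~\ref{isolated}(b), we now assume
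\[
0.99\log n\le\lambda\le4\log n,\qquad\text{so that}\qquad d=\Theta(\log n).
\]

\medskip\noindent\emph{Parameters.}
Set
\begin{gather*}
\kappa=k(k-2),\quad s=10\kappa k^3+1,\quad \delta=\frac1{100ks},\quad j=2\kappa(k-1)+k+s,\quad K_0=kj,\\
\alpha=\frac1{20k},\qquad J=\frac n{d^{4\alpha}},\qquad t_0=\frac n{d^{3\alpha}},\qquad D=\varepsilon_0\log n,
\end{gather*}
where $\varepsilon_0>0$ is a small constant chosen in Section~\ref{Foundation}. Fix a partition $[n]=V_0\cup V_1\cup V_2$ whose part sizes $n_0,n_1,n_2$ are multiples of $k$, with $n_1=n_2=\Theta(n)$ and $(n_0/n)^{k-1}\ge0.99$.

For $x\in\mathbb R\times\mathbb Z_Q$, let $\hat x$ be the first coordinate of $x$ divided by $\max\{B/k,M-B/k\}$. The numbers $\hat x$, $x\in\Gamma$, form a progression filling $[-1,1]$ apart from an end interval of length $O(n^{-1/2})$. We call $|\hat x|$ the \emph{modulus} of $x$.

\begin{lemma}\label{blocklaw}
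There is a probability measure $g$ on $\cB$, invariant under permuting coordinates, such that $g(A)=\Theta(N^{-(k-1)})$ for all $A\in\cB$ and each coordinate takes each value with probability $(1+O(n^{-1/2}))/N$.
\end{lemma}

For $i=0,1,2$, give an edge $e$ with values $A$ the weight
\[
w_i(e)=N^kg(A)\Big/\binom{n_i-1}{k-1}=\Theta(1/d).
\]
For a set $C$ of items (or a list of values), let $Z_i(C)$ be the sum, over perfect matchings of $C$, of the product of these weights. We write $w$ and $Z$ for $w_1=w_2$ and $Z_1=Z_2$.

An edge is \emph{plain} if it shares at most one item with each other edge. An edge containing an item $v$ of value $x$ is \emph{good for $v$} if it is plain and its other items lie in $V_0$ and have values $y$ with $|\hat y+\hat x/(k-1)|\le\delta$. Section~\ref{Regularity} defines \emph{regular} instances, and we will show:

\begin{lemma}\label{regular}
W.h.p.\ the instance has an isolated item or is regular.
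\end{lemma}

\medskip\noindent\emph{Positions and states.}
A \emph{position} is a regular, \emph{unsolvable} instance together with a partition of its items into
\begin{itemize}
\item two \emph{cores} $C_1,C_2$, each having a perfect matching;
\item the items of a matching $R$ in $V_0$, the \emph{reservoir};
\item a set $P$ of \emph{pending} items;
\item a set of \emph{settled} items, which has a perfect matching.
\end{itemize}
Thus $|P|$ is a positive multiple of $k$ and the values in $P$ sum to zero.

The items of $P\cup V(R)$ are \emph{live}. An item is \emph{weak} if fewer than $2D$ of its good edges have all their other items in $V(R)$. A position is \emph{clean} if no live item is weak. It is \emph{cleanable} if each live item is in at least $D/2$ edges consisting of live items. It has \emph{level} $(t,\nu)$ if at least $\nu$ weak items are not live and, for $i=1,2$,
\begin{equation}\label{level}
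|C_i\triangle V_i|\le J+K_0t,\qquad \log Z(C_i)\ge-\frac{k-1}k\,n_1-J-K_0t\log d .
\end{equation}

The \emph{shape} of a position is $\sigma=(|C_1|,|C_2|,r,p)$, where $r=|R|$ and $p=|P|$. We put $\Delta=n_0-kr=|V_0\setminus V(R)|$. Listing the values in $C_1,C_2,R,P$, in any order, gives a \emph{state}, that is, a point of
\[
\Gamma^{|C_1|}\times\Gamma^{|C_2|}\times\cB^r\times\Gamma^p .
\]
The settled items are forgotten. We give this space the product probability measure that is uniform on each copy of $\Gamma$ and is $g$ on each copy of $\cB$. Let $\mu(\sigma,t,\nu)$ be the measure of the set of all states arising from clean positions of shape $\sigma$ and level $(t,\nu)$. Define $\mu^*(\sigma,t,\nu)$ in the same way for cleanable positions. Below, $p'$ and $\Delta'$ refer to a shape $\sigma'$.

\begin{lemma}\label{weak}
A position with $\Delta\le n/d^{2\alpha}$ has at most $O(\Delta/d)+n/d^3$ weak items.
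\end{lemma}

\begin{lemma}\label{start}
If the instance is regular and unsolvable with probability at least $1/n$, then there is a shape $\sigma$ with $p\le3J$, $\Delta\le J$ and $\mu^*(\sigma,0,0)\ge\exp[-O(J\log d)]$.
\end{lemma}

\begin{lemma}\label{clean}
If $\Delta\le n/(2d^{2\alpha})$, then there are $\tau\ge0$ and $\sigma'$ with $\Delta'\le\min\{\Delta+O(\tau),\,n/d^{2\alpha}\}$, $p'\le p+O(\tau)$ and
\[
\mu(\sigma',t,\nu+\tau)\ge\tfrac12\,n^{-O(\tau)}\mu^*(\sigma,t,\nu).
\]
\end{lemma}

\begin{lemma}\label{move}
Fix $L$, and suppose $t<t_0$, $\Delta\le n/d^{2\alpha}$ and $\mu:=\mu(\sigma,t,\nu)\ge\exp[-n/d^\alpha]$. Then there is a $\sigma'$ with $\Delta'\le\Delta+O(1)$ such that either
\begin{itemize}
\item[(i)] $p'<p$ and $\mu^*(\sigma',t+1,\nu)=\Omega(\mu)$, or
\item[(ii)] $p'=p$ and $\mu^*(\sigma',t+1,\nu)\ge L\mu$.
\end{itemize}
The implied constants do not depend on $L$.
\end{lemma}

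\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{regular}, it is enough to refute the hypothesis of Lemma~\ref{start}. Assume it holds. Start from the shape that lemma provides, and apply Lemmas~\ref{clean} and \ref{move} alternately, with $L>1$ a large constant.

Suppose Lemma~\ref{move} has been applied $t\le t_0$ times, and let $\nu$ be the sum of the $\tau$'s so far. Then $\Delta\le J+O(t+\nu)$, while Lemma~\ref{weak} gives $\nu\le O(\Delta/d)+n/d^3$. Hence
\[
\Delta=O(t_0),\qquad \nu=O(t_0/d).
\]
Since $d=\Theta(\log n)$ and $J\log d=o(t_0)$, the current measure is at least
\begin{equation}\label{growth}
\exp[-O(J\log d+t+\nu\log n)]\,L^{t'}\ \ge\ e^{-O(t_0)}L^{t'},
\end{equation}
where $t'$ counts occurrences of (ii). So the hypotheses of both lemmas remain valid until $t=t_0$.

Each occurrence of (i) decreases $p$, so there are at most $3J+O(\nu)=o(t_0)$ of them. At the end, therefore, $t'=(1-o(1))t_0$. The constants in \eqref{growth} do not depend on $L$, so for large $L$ we obtain a probability greater than 1.
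\end{proof}

\medskip\noindent\emph{Outline.}
Section~\ref{Concentration} collects probabilistic tools. Section~\ref{Regularity} defines regularity and proves Lemma~\ref{weak}, and Section~\ref{Entropy} proves the entropy lemma. Lemmas~\ref{start} and \ref{clean} are proved in Sections~\ref{Start} and \ref{Clean}.

The main point is Lemma~\ref{move}, proved in Sections~\ref{Trials} and \ref{Move}. We try to cover a few pending items using the reservoir, and to absorb the reservoir items so released into the cores. Success gives (i). If the attempts usually fail, then either the reservoir or a core is atypical. Forgetting the atypical part of the reservoir, or hiding an atypical configuration inside a core, then increases the measure, which gives (ii).

Section~\ref{Foundation} supplies Lemmas~\ref{isolated}, \ref{blocklaw} and \ref{regular}.

\section{Concentration}\label{Concentration}

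The bounded differences inequality \cite{McD} implies the following. If subsets $\cA,\cA'$ of a product of at most $n$ probability spaces are at Hamming distance at least $h$, then
\begin{equation}\label{mcd}
\pr(\cA)\pr(\cA')\le\exp[-h^2/n].
\end{equation}

By the local limit theorem (which for uniform variables holds uniformly in $M$), $n$ independent uniform values have sum zero with probability $\Theta(1/(N\sqrt n))$, and $n'$ of them have any given sum with probability $O(1/(N\sqrt{n'}))$. So in our model,
\begin{equation}\label{density}
\text{any $n-n'$ of the values have joint density $O(\sqrt{n/n'})$}
\end{equation}
with respect to uniform measure. In particular, an event that ignores a positive fraction of the items may be bounded, up to a constant factor, as if the values were independent.

\begin{lemma}\label{smooth}
Suppose $O(n)$ items come in independent groups of size at most $k$, and each item takes each value with probability $O(1/N)$. For each $A$ there is a $K$ such that the following holds with probability $1-O(n^{-A})$. Among sets of items from distinct groups, at most $K$ sets of each size $i\le k-2$, and at most $Kd$ sets of size $k-1$, have any given sum.
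\end{lemma}

\begin{proof}
There are $O(N)$ possible sums. For each, the probability that $h$ sets of size $i$, using disjoint collections of groups, all have that sum is at most $O(n^i/N)^h/h!$. This is $O(n^{-A}/N)$ if $i\le k-2$ and $h$ is a large constant, or if $i=k-1$ and $h$ is a large multiple of $d$. Every $i$-set with the given sum shares a group with a member of a maximal such family. By induction on $i$, each item lies in boundedly many $i$-sets with the given sum. The bounds follow.
\end{proof}

\begin{lemma}\label{janson}
Let $\cS$ be a family of $(k-1)$-subsets of $\Gamma$ having at most two different sums. Take $n'=\Theta(n)$ independent uniform values, and let $Y$ be the number of members of $\cS$ all of whose elements occur. If $y:=|\cS|(n'/N)^{k-1}=\Theta(\log n)$, then for fixed $\xi\in[0,1)$,
\[
\pr(Y\le\xi y)\le\exp[-(1-\xi+\xi\log\xi-o(1))y].
\]
\end{lemma}

\begin{proof}
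Since $N\gg n$, Poissonization shows that, up to probability $\exp[-n^{\Omega(1)}]$, the set of occurring values lies between two binomial random subsets of $\Gamma$ of density $(1+o(1))n'/N$. In the binomial model, the expected number of pairs of distinct, intersecting members of $\cS$ that both occur is $O(yn^{k-2}/N)=o(1)$. Now apply Janson's inequality \cite[Theorem 2.14]{JLR}.
\end{proof}

\section{Regularity}\label{Regularity}

An instance (with values summing to zero) is \emph{regular} if it has the following properties, for suitable constants $K$ and $\Lambda$.
\begin{itemize}
\item[(R1)] At most $Kd$ sets of $k-1$ items, and at most $K$ sets of any smaller size, have any given sum.
\item[(R2)] At most $\sqrt n$ items lie in edges that are not plain.
\item[(R3)] For $i=1,2$, the edges inside $V_i$ have total weight at most $(1+1/d)n_i/k$.
\item[(R4)] If $|S|\le n/d^{1+\alpha}$, then at most $\Lambda|S|$ edges meet $S$ at least twice.
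\item[(R5)] All but $n/d^3$ items have at least $3D$ good edges.
\item[(R6)] There is a set $F$ of at most $\sqrt n$ items, having a perfect matching, such that each item outside $F$ is in at least $D/2$ edges whose other items lie in $V_0\setminus F$.
\end{itemize}
By (R1), degrees are $O(d)$ and codegrees are $O(1)$.

\begin{proof}[Proof of Lemma~\ref{weak}]
Let $S=V_0\setminus V(R)$, so $|S|=\Delta$. A weak item that is not an exception to (R5) has at least $D$ good edges meeting $S$ in another item. As these edges are plain, such an item exists only if $\Delta\ge D$.

Suppose $T$ is a set of $\lfloor2k\Lambda\Delta/D\rfloor+1$ such items. Then $|T|\le\Delta$ and $2|T|\le n/d^{1+\alpha}$. Choose a random $S'\subseteq S$ of size $|T|$. The expected number of pairs $(v,e)$ with $v\in T\cap e$ and $e\setminus\{v\}$ meeting $S'$ is at least $D|T|^2/\Delta$. By (R4), applied to $T\cup S'$, there are never more than $2k\Lambda|T|$ such pairs. So $|T|\le2k\Lambda\Delta/D$, a contradiction.
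\end{proof}

\section{Entropy}\label{Entropy}

\begin{lemma}\label{entropy}
Consider a $k$-uniform hypergraph on $n'=\Theta(n)$ vertices, at most $\sqrt n$ of which lie in edges that are not plain. Suppose it has edge weights $w_e=\Theta(1/d)$ of total at most $(1+\beta)n'/k$, and that the total weight $Z$ of its perfect matchings is positive. Choose a perfect matching with probability proportional to its weight, let $p_e$ be the probability that it contains $e$, and put
\[
\psi_e=p_e\log(p_e/w_e)-p_e+w_e\ \ge 0.
\]
Then
\[
\log Z+\frac12\sum_e\psi_e\le-\frac{k-1}k\,n'+\frac{\beta n'}k+O(nd^{-1/(2k)}).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the random matching and $\phi(v)$ its edge at $v$. With $\operatorname{Ent}$ denoting entropy, $\log Z=\operatorname{Ent}(\phi)+\sum p_e\log w_e$.

Give the vertices independent uniform times in $[0,1]$, and reveal $\phi(v)$ at the time of $v$. This is new information only if $v$ is first in $\phi(v)$. In that case $\phi(v)$ is one of the edges at $v$ that miss all edges revealed earlier; let $A_v$ be the sum of $p_e$ over these edges. Comparing the conditional law of $\phi(v)$ with the law $p_e/A_v$ gives
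\[
\operatorname{Ent}(\phi)\le\sum_v\E\big[\mathbf 1_{\{v\text{ first}\}}(\log A_v-\log p_{\phi(v)})\big].
\]
The terms $-\log p_{\phi(v)}$ contribute $-\sum p_e\log p_e$ in total.

Suppose all edges at $v$ are plain. Condition on $\phi$, on $v$ having time $1-u$, and on $v$ being first, the last of which has probability $u^{k-1}$. The other vertices of an edge $e\ne\phi(v)$ at $v$ lie in $k-1$ distinct edges of $\phi$ other than $\phi(v)$. So $e$ contributes to $A_v$ with probability $u^{k(k-1)}$. By Jensen's inequality, with $p=p_{\phi(v)}$,
\begin{align*}
\E\big[\mathbf 1_{\{v\text{ first}\}}\log A_v\,\big|\,\phi\big]&\le\int_0^1u^{k-1}\log(p+u^{k(k-1)})\,du\\
&=\frac1k\int_0^1\log(p+z^{k-1})\,dz\le-\frac{k-1}k+O(p^{1/(k-1)}).
\end{align*}
For the remaining vertices we use $A_v\le1$. Since $\sum p_e\log(p_e/w_e)\ge\sum\psi_e-\beta n'/k$, we obtain
\[
\log Z+\sum\psi_e\le-\frac{k-1}k\,n'+\frac{\beta n'}k+O(\sqrt n)+O\Big(\sum p_e^{1+1/(k-1)}\Big).
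\]
In the last term, edges with $p_e\le d^{-1/2}$ contribute $O(nd^{-1/(2k)})$. Each other edge has $\psi_e=\Omega(p_e\log d)$, so contributes at most $\psi_e/2$.
\end{proof}

Call an edge $e$ of a core $C$ \emph{light} if $Z(C\setminus e)<Z(C)/2$.

\begin{cor}\label{light}
In a position of level $(t,\nu)$ with $t\le t_0$, each core has $o(nd)$ light edges, uniformly over positions.
\end{cor}

\begin{proof}
By \eqref{level} and (R1)--(R3), Lemma~\ref{entropy} applies with $\beta=o(1)$ and gives $\sum\psi_e=o(n)$. As $p_e=w_eZ(C\setminus e)/Z(C)$, a light edge has $\psi_e=\Omega(1/d)$.
\end{proof}

\section{Proof of Lemma~\ref{start}}\label{Start}

Let $\pi(n')$ be the number of partitions of an $n'$-set into $k$-sets. By Stirling's formula,
\begin{equation}\label{stirling}
\bar Z(n'):=\pi(n')\binom{n'-1}{k-1}^{-n'/k}=\exp\Big[-\frac{k-1}k\,n'+O(\log n')\Big].
\end{equation}

\begin{lemma}\label{near}
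Let $i\in\{0,1,2\}$ and give $V_i$ independent uniform values. With probability at least $1-e^{-\sqrt n}$, for each set $F$ of at most $\sqrt n$ items there is an $I\subseteq V_i\setminus F$ with
\[
|V_i\setminus I|\le J,\qquad\log Z_i(I)\ge-\frac{k-1}k\,n_i-J.
\]
\end{lemma}

\begin{proof}
In the \emph{planted} law we choose a uniform partition of $V_i$ into $k$-sets and give its parts independent blocks with law $g$. Its density with respect to uniform measure is $Z_i(V_i)/\bar Z(n_i)$. Note that any $k-1$ entries of a planted block have bounded joint density.

Let $W$ be the total weight of the edges. The planted parts contribute $O(n/d)$ to $W$. By Lemma~\ref{blocklaw}, the $k$-sets meeting $k$ different parts contribute at most $(1+O(n^{-1/2}))n_i/k$ in expectation. Each of the $O(n^{k-1})$ other $k$-sets is an edge with probability $O(1/N)$. So $\E W\le(1+O(1/d))n_i/k$, and by Markov's inequality $W\le(1+d^{-1/2})n_i/k$ with probability at least $d^{-1/2}/2$.

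Next consider pairs of $k$-sets sharing at least two items. There are $O(n^{2k-2})$ pairs whose union contains no planted part, and each is a pair of edges with probability $O(N^{-2})$. There are $O(n^{k-1})$ other pairs, and for each the probability is $O(1/N)$. So the expected number of items in edges that are not plain is $O(d^2)$.

Finally, $Z_i(V_i)<\bar Z(n_i)/n$ has planted probability at most $1/n$. Let $\cG$ be the set of assignments for which $W\le(1+d^{-1/2})n_i/k$, at most $\sqrt n$ items are in edges that are not plain, and $Z_i(V_i)\ge\bar Z(n_i)/n$. Then $\cG$ has planted probability at least $d^{-1/2}/3$. By Lemma~\ref{entropy}, the planted density on $\cG$ is at most $\exp[O(nd^{-1/(2k)})]$. So $\cG$ has uniform probability at least $\exp[-O(nd^{-1/(2k)})]$.

By \eqref{mcd}, with probability at least $1-e^{-\sqrt n}$ a uniform assignment $x$ is within distance $h$ of some $x'\in\cG$, where $h=\Theta(nd^{-1/(4k)})$. From each perfect matching for $x'$, delete the at most $2h$ edges that meet $F$ or contain an item at which $x$ and $x'$ differ. The possible deleted matchings have total weight at most $\sum_{l\le2h}W^l/l!=\exp[O(h\log d)]$. So some set $I$ left by such a deletion has
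\[
Z_i(I)\ge\bar Z(n_i)\exp[-O(h\log d)],
\]
and $x=x'$ on $I$. Since $h\log d=o(J)$, the lemma follows.
\end{proof}

Now give all items independent uniform values. Under the hypothesis of Lemma~\ref{start}, with probability at least $n^{-O(1)}$ the values sum to zero, the instance is regular and unsolvable, and the conclusion of Lemma~\ref{near} holds for $i=0,1,2$. When this happens, take $F$ from (R6) and $I_0,I_1,I_2$ from Lemma~\ref{near}.

There are $\exp[O(J\log d)]$ possibilities for these four sets, so we may fix them so that the following event $\cE$ has probability at least $\exp[-O(J\log d)]$: the instance is regular and unsolvable, $F$ is as in (R6), and each $I_i$ satisfies the bounds of Lemma~\ref{near}.

Write $|I_0|=kr$ and fix a partition $R$ of $I_0$ into $k$-sets. Let $\pr'$ be the law in which the parts of $R$ receive independent blocks with law $g$ and the other items are uniform. As $\cE$ is invariant under permutations of $I_0$,
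\[
\E[\mathbf 1_\cE Z_0(I_0)]=\pi(kr)\binom{n_0-1}{k-1}^{-r}\pr'(\cE)\le\bar Z(kr)\,\pr'(\cE).
\]
The lower bound on $Z_0(I_0)$ and \eqref{stirling} now give $\pr'(\cE)\ge\exp[-O(J\log d)]$.

Take $I_1,I_2$ as cores, $R$ as reservoir, $F$ as settled, and the rest as pending. On $\cE$ this is a position of level $(0,0)$, and it is cleanable by (R6). Forgetting the values in $F$ cannot decrease the measure, so Lemma~\ref{start} follows.\qed

\section{Proof of Lemma~\ref{clean}}\label{Clean}

We use Haxell's theorem \cite{Haxell}. Suppose each $v$ in a set $T$ has a family of sets of size at most $k-1$. Suppose that, for each nonempty $T'\subseteq T$, no set of at most $(2k-3)(|T'|-1)$ points meets all members of the families of the $v\in T'$. Then one can choose a member of each family so that the chosen sets are pairwise disjoint.

\begin{lemma}\label{cover}
In a regular instance, let $|T|\le n/(2kd^{1+\alpha})$, and suppose $3k\Lambda$ edges have been chosen at each $v\in T$. Then some of these edges form a matching covering $T$.
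\end{lemma}

\begin{proof}
By (R4), each nonempty $T'\subseteq T$ contains an item lying in at most $k\Lambda$ edges that meet $T'$ twice. So we can order $T$ so that each $v$ has at least $2k\Lambda$ chosen edges containing no earlier item of $T$. Let the family of $v$ consist of the sets $e\setminus\{v\}$ for these edges $e$. No edge is used for two different $v$.

If $W$ violated Haxell's condition for $T'$, then at least $2k\Lambda|T'|$ edges would meet $T'\cup W$ twice, contrary to (R4). So there are edges $e_v$ with the sets $e_v\setminus\{v\}$ pairwise disjoint. Go through $T$ in order, taking $e_v$ whenever $v$ is not yet covered. The edges taken are disjoint.
\end{proof}

Given a cleanable position, start with $T=\emptyset$. While some live item $v\notin T$ is weak, add it to $T$, choose $3k\Lambda$ edges of live items at $v$, and \emph{dissolve} every reservoir edge meeting one of them, making its items pending. The set of live items does not change during this process, so the choices are always possible.

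Throughout, the current $|V_0\setminus V(R)|$ is at most $\Delta+O(|T|)$, and all items of $T$ are weak. By Lemma~\ref{weak}, it follows that $|V_0\setminus V(R)|$ stays below $n/d^{2\alpha}$ and $|T|=O(n/d^{1+2\alpha})$. When the process stops, settle the matching given by Lemma~\ref{cover}, all of whose items are pending. The new position is clean and has level $(t,\nu+|T|)$.

For each state counted by $\mu^*(\sigma,t,\nu)$, do this in one position giving that state. Record $\tau=|T|$, the places in the state of the dissolved blocks, and the places of the newly settled values. There are $n^{O(\tau)}$ records for each $\tau$, and just one for $\tau=0$. So some record occurs on a set of measure at least $2^{-\tau-1}n^{-O(\tau)}\mu^*(\sigma,t,\nu)$.

Given the record, turning a block into $k$ pending values is injective and loses a factor $O(N)$ in measure, while forgetting values loses nothing. As $N\le n^{k-1}$, Lemma~\ref{clean} follows.\qed

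\section{Trees and trials}\label{Trials}

The first entry of a block is its \emph{head}, and the other $k-1$ entries form its \emph{tail}. A tuple $X$ of values is \emph{accepted} by a core $C$ if
\[
Z(C\cup X)\ge d^{-|X|}Z(C),
\]
where $C\cup X$ means $C$ with new items having the values $X$. Otherwise $X$ is \emph{rejected}. Adding a block multiplies $Z$ by $\Omega(1/d)$, so blocks are always accepted.

A \emph{tree} of order 0 is a block, and its entries are its \emph{leaves}. A tree of order $e$ is obtained from a tree of order $e-1$, its \emph{parent}, by choosing a leaf $x$ and adding $k-1$ blocks whose heads form a block with $x$. This last block is the $e$th \emph{joint}. Among the leaves, $x$ is replaced by the entries of the $k-1$ new tails. The \emph{type} of a tree records which leaves were chosen.

A tree of order $e$ is thus a tuple of $1+(k-1)e$ blocks. It has $k+e\kappa$ leaves, which sum to zero and, given the type, determine the tree. We consider only trees with at most $K_0-k$ leaves, so there are $O(1)$ types.

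A tree is \emph{critical} for $C$ if its leaves are rejected but those of its parent are accepted. Let $\theta>0$ be a small constant, to be chosen in terms of $L$. Call $C$ \emph{tame} if, for each type, at most $\theta N^{\ell-1}$ trees are critical, where $\ell$ is the number of leaves.

A tree with rejected leaves has a critical ancestor (possibly itself), and each step of the construction can be made in at most $N^\kappa$ ways. Hence
\begin{equation}\label{tame}
\text{a tame core rejects the leaves of only $O(\theta N^{\ell-1})$ trees with $\ell$ leaves.}
\end{equation}

\begin{lemma}\label{abundance}
Let $\cA\subseteq\cB^l$, with $l$ fixed, be either a set of trees of one type and order $e$, or a set of tuples whose heads have a prescribed sum; in the second case assume $l\ge k$ and put $e=1$. Suppose $g^l(\cA)\ge\eta N^{-e}$, with $\eta>0$ fixed. Then there is a $c=c(\eta,l)>0$ such that, with probability at least $1-e^{-cn}$, a list of $r=\Theta(n)$ independent blocks with law $g$ contains at least $cn^lN^{-e}$ members of $\cA$ (using distinct places in the list).
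\end{lemma}

\begin{proof}
Let $Y$ be the number of members, so $\E Y=\Omega(\eta n^lN^{-e})$. Call the list \emph{smooth} if it satisfies the conclusion of Lemma~\ref{smooth} with $A=ke+1$.

In a smooth list each block is in $O(n^{l-1}N^{-e})$ members. Indeed, a tree can be grown from that block with $O(d)$ choices per joint; and in the second case there are $O(d)$ choices for the last $k-1$ blocks. In particular $Y=O(n^lN^{-e})$ for smooth lists, while the other lists contribute negligibly to $\E Y$. So, with probability bounded below in terms of $\eta$ and $l$, the list is smooth and $Y\ge\E Y/2$.

By \eqref{mcd}, for any fixed $c'>0$, with probability exponentially close to 1 a random list agrees with such a list in all but $c'n$ places. For small $c'$ it then has $Y\ge\E Y/4$.
\end{proof}

Let $U=(u_1,\dots,u_{2\kappa})$ be values whose sum $u$ has modulus at most 1. A \emph{trial} for $U$ is a tuple of $j$ blocks, consisting of the following.
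\begin{itemize}
\item[(T1)] For each $i\le2\kappa$, blocks with heads $y_{i,1},\dots,y_{i,k-1}$, where $u_i+\sum_ay_{i,a}=0$ and $|\hat y_{i,a}+\hat u_i/(k-1)|\le\delta$.
\item[(T2)] Blocks with heads $z_1,\dots,z_k$, where $\sum z_a=u$ and $|\hat z_a-\hat u/(k-1)|\le\delta$ for $a<k$.
\item[(T3)] $s$ \emph{central} blocks, all of whose entries have modulus at most $\delta$, such that the tuple $X_1$ below has sum zero.
\end{itemize}
Here $X_1$ consists of the tails belonging to the $y_{i,1}$ and $z_1$, together with the heads of the central blocks. Let $X_2$ consist of all the other tails. Since the $y_{i,a}$ sum to $-u$ and the $z_a$ sum to $u$, $X_2$ also has sum zero.

Given (T1) and (T2), condition (T3) prescribes the sum of the central heads, and the prescribed sum has modulus at most $(2\kappa+1)\delta\le s\delta/10$. It follows from Lemma~\ref{blocklaw} that the tuples allowed by (T2), and those allowed by (T3), each have measure $\Omega(1/N)$.

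\begin{lemma}\label{contract}
In any trial, each of $X_1,X_2$ is, after reordering, the tuple of leaves of a tree.
\end{lemma}

\begin{proof}
We have
\[
|X_1|=(k-1)(2\kappa+1)+s,\qquad |X_2|=(k-1)\big(2\kappa(k-2)+k-1+s\big).
\]
Since $s\equiv(k-1)^2\equiv1\pmod\kappa$, both sizes are congruent to $k$ modulo $\kappa$. Both are at most $K_0-k$.

Reverse the construction of a tree. We may \emph{contract} $k-1$ disjoint $(k-1)$-tuples to a single value, their total, provided their sums and their total have modulus at most $0.9$. (The required heads and the total then belong to $\Gamma$.) It is enough to reduce $X_i$ to $k$ values by contractions.

Call the noncentral tails in $X_i$ \emph{units}, and the remaining entries \emph{small}. There are at most $2\kappa k$ units, each with sum of modulus at most $0.51$. There are at least $s$ small entries, and their moduli total at most $0.01$.

While at least two units remain, choose two, with sums of opposite signs if possible. Contract them together with $k-3$ tuples of small entries, and add $k-2$ small entries to the result to form a new unit. If the signs are opposite, the largest modulus of a unit's sum grows by at most the moduli of the small entries used. If all units have the same sign, their moduli total at most $0.01$, since $X_i$ has sum zero. So all these contractions are allowed, and they use fewer than $2\kappa k^3$ small entries.

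The last unit has sum of modulus at most $0.01$. Contract it with $k-2$ tuples of small entries. The remaining moduli total at most $0.02$, so any further contractions are allowed. Each reduces the size by $\kappa$, so we can continue until $k$ values remain.
\end{proof}

A trial \emph{succeeds} if $C_1$ accepts $X_1$ and $C_2$ accepts $X_2$, and otherwise \emph{fails}. The reason for having two cores is that $X_1$ and $X_2$ are each well distributed for every $U$, although the pair is not.

\begin{lemma}\label{fail}
If both cores are tame, the failing trials for any $U$ have $g^j$-measure $O(\theta N^{-2\kappa-2})$.
\end{lemma}

\begin{proof}
By \eqref{tame} and Lemma~\ref{contract}, there are $O(\theta N^{|X_i|-1})$ possibilities for a rejected $X_i$.

A tuple of $j$ blocks has $(k-1)j$ free coordinates, and specifying $X_i$ fixes $|X_i|$ of them. The $2\kappa+1$ equations in (T1) and (T2) involve disjoint sets of blocks, and each involves the head of a block that contributes nothing to $X_i$. So each $X_i$ comes from at most $N^{(k-1)j-|X_i|-2\kappa-1}$ trials. Each trial has measure $O(N^{-(k-1)j})$, and the bound follows.
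\end{proof}

\section{Proof of Lemma~\ref{move}}\label{Move}

Let $\cG$ be the set of states counted by $\mu$. It is invariant under reordering each of the four lists and the entries of each block. We will repeatedly use the following fact about any invariant set: the measure of its members having some property at specified places equals the integral, over the set, of the proportion of reorderings having that property.

Each move below removes $O(1)$ edges from the reservoir, makes no new items live, and adds at most $K_0$ items to each core. A live item has at least $2D$ plain edges into the old reservoir and loses only $O(1)$ of them, so the new position is cleanable. Each core's $Z$ will be multiplied by at least $d^{-K_0}$, so the new level is $(t+1,\nu)$. We write $\mu^*$ for $\mu^*(\sigma',t+1,\nu)$, with $\sigma'$ the new shape.

\subsection{A core that is not tame}

Suppose the states with a core that is not tame have measure at least $\mu/2$. Then we can fix $i$ and a type such that, on an invariant set of measure $\Omega(\mu)$, more than $\theta N^{\ell-1}$ trees of this type are critical for $C_i$. Let the type have order $e$, so that it has $l=1+(k-1)e$ blocks and $\ell=k+e\kappa$ leaves. The critical trees have $g^l$-measure $\Omega(\theta N^{-e})$, since $\ell-1-(k-1)l=-e$.

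Apply Lemma~\ref{abundance} to the reservoir, with the cores fixed. The exceptional probability is negligible compared with $\mu$. So the states of $\cG$ whose last $l$ blocks form a critical tree of this type for $C_i$ have measure at least $c\mu N^{-e}$, where $c=c(\theta)>0$.

In such a state, settle the first $e-1$ joints. Append the other $\ell+k$ entries of the tree to $C_i$, and call the new core $C^+$. These entries are the tuple $X'$ of leaves of the parent, followed by the last $k-1$ blocks. Since $X'$ is accepted,
\[
Z(C^+)\ge\Omega\big(d^{-|X'|-(k-1)}\big)Z(C_i).
\]
Removing the last joint from $C^+$ leaves $C_i\cup X$, where $X$ is the rejected tuple of leaves and $|X|=|X'|+\kappa\ge|X'|+k$. So the last joint is light in $C^+$.

The move is injective on states. It multiplies the measure of each by $\Omega(N^{(k-1)l-\ell-k})=\Omega(N^{e-k-1})$. So its image has measure $\Omega(c\mu N^{-k-1})$.

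In each state of the image, the last $\ell+k$ entries of the $i$th core consist of a zero-sum tuple of length $|X'|$ and $k-1$ blocks, with $k$ specified entries forming a light edge. Consider any state counted by $\mu^*$. By Corollary~\ref{light} and (R1), choosing first the light edge, then the $k-1$ tails, then the rest of the zero-sum tuple, its $i$th core has at most
\[
o(nd)\cdot O(d)^{k-1}\cdot O(n^{|X'|-k}d)=o\big(n^{\ell+k}N^{-k-1}\big)
\]
such configurations. So the image has measure $o(N^{-k-1})\mu^*$. Hence $\mu^*/\mu\to\infty$, and (ii) holds.

\subsection{Tame cores}

We may now assume that the states of $\cG$ with both cores tame have measure at least $\mu/2$. We first choose $U$.

If $p\le2\kappa$, let $U$ consist of the pending values and the entries of the first $(2\kappa-p)/k$ blocks of the reservoir. Then $u=0$. These blocks will not be used in trials.

If $p>2\kappa$, let $U$ consist of the first $2\kappa$ pending values, and keep only the states in which $|\hat u|\le1$. We claim this keeps measure $\Omega(\mu)$. The pending values have modulus at most 1 and sum zero, and partial sums stay in $[-1,1]$ if each new term has sign opposite to the current sum. This proves the claim for bounded $p$. For large $p$, either half of the values have modulus at most $1/(2\kappa)$, and we use those, or there are at least $p/(8\kappa)$ values of each sign, and we use the rule just given.

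Apply Lemma~\ref{abundance} to (T2) and (T3), for each of the $O(N)$ possible prescribed sums, and discard the negligible set of exceptional states. In each remaining state, the reservoir contains
\begin{equation}\label{manytrials}
\Omega\big(d^{2\kappa}\cdot n^kN^{-1}\cdot n^sN^{-1}\big)=\Omega\big(n^jN^{-2\kappa-2}\big)
\end{equation}
trials for $U$ (allowing blocks to be reordered). To see this, take a clean position giving the state. Each item of $U$ has at least $2D$ good edges into $V(R)$. Since these are plain, all but $O(1)$ of them have their other items in distinct reservoir edges not used so far. This gives the choices for (T1). By (R1), only an $O(1/n)$ fraction of the choices for (T2) and (T3) meet an edge already used.

By \eqref{manytrials}, the states whose last $j$ blocks form a trial for $U$ have measure $\Omega(\mu N^{-2\kappa-2})$. Here, and below, the constants do not depend on $\theta$. There are two cases.

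\medskip\noindent\emph{The trial fails on at least half of this measure.}
Settle its $j$ blocks. By Lemma~\ref{fail}, whatever the rest of the state, the forgotten blocks lie in a set of measure $O(\theta N^{-2\kappa-2})$. Hence $\mu^*=\Omega(\mu/\theta)$. This gives (ii) if $\theta$ is small enough in terms of $L$.

\medskip\noindent\emph{The trial succeeds on at least half of this measure.}
Settle the $2\kappa$ edges $\{u_i,y_{i,1},\dots,y_{i,k-1}\}$, append $X_1$ to $C_1$ and $X_2$ to $C_2$, and make $z_1,\dots,z_k$ pending.

If $p\le2\kappa$, then $z_1,\dots,z_k$ are the only pending values and they form a block. Both new cores have perfect matchings, so the instance is solvable, which is impossible in a position. Thus $p>2\kappa$, and $p'=p-2\kappa+k<p$.

The move is injective on states, since the tails determine the $y_{i,a}$ and hence $U$. It replaces $2\kappa$ values and $j$ blocks by $(k-1)j+k+s$ values, so multiplies the measure of a state by $\Omega(N^{2\kappa-k-s})$. Its image therefore has measure $\Omega(\mu N^{-k-s-2})$.

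In each state of the image, the entries appended to the cores include $s$ blocks, and $k$ tails whose heads are the specified pending values $z_a$. They also satisfy $\sum X_1=\sum X_2=0$. Count such configurations in the cores of any state counted by $\mu^*$. By (R1), there are $O(nd)$ choices for each of the $s$ blocks and $O(d)$ for each of the $k$ tails. The tails belonging to the $y_{i,a}$ can be chosen arbitrarily, except for one in each core, for which there are $O(d)$ choices. The total is
\[
O\big(n^{|X_1|+|X_2|}N^{-k-s-2}\big).
\]
So the image has measure $O(N^{-k-s-2})\mu^*$, and $\mu^*=\Omega(\mu)$. This is (i), and the proof of Lemma~\ref{move} is complete.\qed

\section{Foundation}\label{Foundation}

\subsection{The block law}

\begin{proof}[Proof of Lemma~\ref{blocklaw}]
We first find a function on $\Pi_k=\{y\in[-1,1]^k:\sum y_i=0\}$ that is bounded above and below by positive constants and has constant marginals.

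For $y\in\Pi_3$, the numbers $|y_i|$ are $a$, $b$ and $r=a+b$ in some order. Put
\[
G_3(y)=1+6abr-6r^3-3ab+\tfrac{21}2r^2 ,
\]
and let $G_3=0$ off $\Pi_3$. Since $ab\le r^2/4$ and $r\le1$, we have $G_3\ge1$ on $\Pi_3$. The marginal of a symmetric function $G(a,b)$ at $\pm x$, for $0\le x\le1$, is
\[
\int_0^xG(a,x-a)\,da+2\int_x^1G(x,r-x)\,dr .
\]
For $G=1,\ abr,\ r^3,\ ab,\ r^2$ this equals, respectively,
\[
2-x,\qquad \tfrac23x-x^2+\tfrac12x^4,\qquad \tfrac12+\tfrac12x^4,\qquad x-2x^2+\tfrac76x^3,\qquad \tfrac23+\tfrac13x^3 .
\]
So the marginals of $G_3$ are identically 6.

For general $k$, write $S_i=y_1+\dots+y_i$ and consider $\prod_{i=2}^{k-1}G_3(S_{i-1},y_i,-S_i)$. Integrating out the factors from both ends shows that its marginals are constant. Let $G_k$ be its average over permutations of the coordinates. Every point of $\Pi_k$ can be ordered so that its partial sums lie in $[-1,1]$, so $G_k\ge1/k!$ on $\Pi_k$.

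Now let $g(x_1,\dots,x_k)$ be proportional to $G_k(\hat x_1,\dots,\hat x_k)$. Its marginals are Riemann sums, of mesh $O(1/n)$, for the marginals of the piecewise polynomial function $G_k$, with boundary strips of width $O(n^{-1/2})$ omitted. This gives the required estimate.
\end{proof}

\subsection{Degrees}

For $x\in\Gamma$, let $\cS_x$ be the family of $(k-1)$-subsets of $\Gamma$ with sum $-x$. If $a$ is the integer underlying $x$, then
\begin{equation}\label{link}
|\cS_x|(n/N)^{k-1}=\Big(\frac{f(k/2-a/M)}{f(k/2)}+o(1)\Big)\lambda\ge(1-o(1))\lambda ,
\end{equation}
since $f$ is symmetric and unimodal about $(k-1)/2$. In this subsection we use \eqref{density} without comment.

\begin{proof}[Proof of Lemma~\ref{isolated}(a)]
Ignore $\varepsilon'n$ of the items, with $\varepsilon'$ small in terms of $\varepsilon$. Lemma~\ref{janson} and \eqref{link} show that a given item is isolated with probability $o(1/n)$.
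\end{proof}

\begin{proof}[Proof of Lemma~\ref{regular}]
The bad events in the proof of Lemma~\ref{smooth} each involve only $O(d)$ items, so that proof gives (R1). The expected number of pairs of edges sharing two or more items is $O(n^{2k-2}/N^2)=O(d^2)$, which gives (R2). For independent values, the total weight in $V_i$ has mean $n_i/k$ and variance $O(n)$, which gives (R3).

For (R4), we first show that for some constant $\Lambda_0$, w.h.p.
\begin{equation}\label{span}
\text{if $|S|\le n/d^{1+\alpha/2}$, the edges meeting $S$ twice cover at most $\Lambda_0|S|$ items.}
\end{equation}
Take $\Lambda_0=kb+1$, with $b$ a large integer. If \eqref{span} fails for a set $S$ of size $z$, there are $bz$ edges meeting $S$ twice, each containing an item outside $S$ and the preceding edges. The probability of this is at most a constant times
\[
\binom nz\binom{z^2n^{k-2}}{bz}N^{-bz}\le\Big(\frac{en}z\Big)^z\Big(\frac{ezd}{bn}\Big)^{bz}.
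\]
Since $zd/n\le(z/n)^{\alpha/(2+\alpha)}$, the sum over $z$ is $o(1)$ for large $b$.

Now suppose (R1) and \eqref{span} hold but (R4) fails for $S$. The edges meeting $S$ twice then contain a subhypergraph of minimum degree at least $\Lambda/\Lambda_0$, on a set $A$ of at most $\Lambda_0|S|$ items. Include each item of $A$ in a set $S'$ independently with probability $1/(2\Lambda_0)$. Codegrees are bounded, so for large $\Lambda$ each item of $A$ has probability at least $2/3$ of lying in an edge that meets $S'$ twice. But \eqref{span} bounds the expected number of such items by $|A|/2$. This contradiction proves (R4).

For (R5), a positive fraction of $\cS_x$ satisfies the modulus condition in the definition of a good edge. So if $\varepsilon_0$ is small, Lemma~\ref{janson} shows that a given item has fewer than $3D$ such edges into $V_0$ with probability at most $n^{-\Omega(1)}$. Markov's inequality and (R2) give (R5).

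For (R6), call an item \emph{poor} if fewer than $D$ of its edges have their other items in $V_0$. For small $\varepsilon_0$, Lemma~\ref{janson} and \eqref{link} show that an item is poor with probability $O(n^{-0.9})$. Applied to $\cS_x\cup\cS_{x'}$, they show that two items with distinct values are both poor with probability $O(n^{-1.8})$. These bounds persist if the values of $O(1)$ items, including those in question, are given.

The expected number of pairs of poor items with equal values is $O(n^{2-0.9}/N)=o(1)$. In a shortest path of edges between two items, each edge contains a new item, so the expected number of such paths with at most four edges is $O(nd^4)$. Hence w.h.p.\ there are at most $n^{0.2}$ poor items, and no two are within distance four.

If no item is isolated, choose an edge at each poor item. These edges are disjoint; let $F$ be their union. An item outside $F$ is not poor, and its edges meet at most one of the chosen edges. By (R1), only $O(1)$ of its edges meet $F$. This gives (R6).
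\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Lemma~\ref{isolated}(b)]
Here $Q=1$ and $d=O(\log n)$. Fix $\eta\in(0,1/10)$ with $\lambda\le(1-4\eta)\log n$. Split the items into sets $I,I',I''$ with $|I'|=|I''|=n^{1-\eta}$.

For the moment let the values be independent and uniform. Let $W$ be the set of $x\in\Gamma$ for which no member of $\cS_x$ occurs among the values of $I$. We claim that
\begin{equation}\label{W}
|W|\ge Nn^{-1+3\eta/2}\quad\text{with probability }1-O(n^{-1/2}).
\end{equation}
As in Lemma~\ref{janson}, we may replace the values of $I$ by a larger binomial random set of density $(1+o(1))n/N$. By \eqref{link} and Harris' inequality, $\pr(x\in W)\ge n^{-1+2\eta}$ for a positive fraction of all $x$, namely those whose underlying integer is a sufficiently small multiple of $M$.

For $x\ne x'$, the expected number of intersecting pairs of distinct members of $\cS_x\cup\cS_{x'}$ that both occur is $O(d^2/n)$. So the product form of Janson's inequality \cite[Theorem 2.18]{JLR}, with Harris' inequality, gives
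\[
\pr(x,x'\in W)\le(1+O(n^{-1/2}))\,\pr(x\in W)\,\pr(x'\in W).
\]
Since $\E|W|\ge n^{0.9}$, Chebyshev's inequality gives \eqref{W}.

Let $W_0$ consist of the $Nn^{-1+3\eta/2}$ smallest elements of $W$ (or all of $W$, if it has fewer). Let $T$ be the set of items of $I'$ with values in $W_0$. By \eqref{W} and Chernoff's bound, $|T|\ge n^{\eta/2}/2$ with probability $1-O(n^{-1/2})$. The expected number of edges containing an item of $T$ and another item outside $I$ is
\[
O\big(n^{\eta/2}\cdot n^{1-\eta}n^{k-2}/N\big)=O(n^{-\eta/2}\log n).
\]

Now return to the true law. By \eqref{density}, these probability and expectation bounds grow by a factor $O(n^{\eta/2})$. Also, the expected number of edges containing two equal values is $O(n^k/N^2)=o(1)$. So w.h.p.\ at least $n^{\eta/2}/4$ items of $T$ are isolated.

Finally, the expected number of sets of fewer than $k$ items with sum $B$ is $O(\log n)$, so w.h.p.\ there are at most $\log^2n$ of them. The parts of a partition into $m$ parts of sum $B$ have average size $k$. Hence only $O(\log^2n)$ items lie in parts of size other than $k$. Every isolated item would have to be among these, so there is no such partition.
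\end{proof}

\end{document}
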